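\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cO{\mathcal O}
\def\fqs{\mathbb F_{q^2}}
\def\Fr{{\rm Fr}}

\begin{document}
\title[Prime degree coverings by the Hermitian curve]{Prime degree coverings by the Hermitian curve without the Galois hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable $\fqs$-covering of prime degree $d\le cq^{5/4}$ from the Hermitian curve onto a curve of positive genus is Galois, where $c>0$ is an absolute constant. In this range the classification of Cossidente, Korchm\'aros and Torres therefore holds without its Galois hypothesis. This was known for $d\le q/3+1$. For composite degrees the statement already fails at $d=4q$.
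\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A curve of genus $g$ over $\fqs$ is \emph{maximal} if it has $q^2+1+2gq$ rational points. The main source of examples is the Hermitian curve
$$
\cH:\quad X_0^{q+1}+X_1^{q+1}+X_2^{q+1}=0,
$$
because every curve that it covers over $\fqs$ is again maximal. Cossidente, Korchm\'aros and Torres \cite[Thm.~2.1]{ckt} classified the curves $\cX$ that admit a \emph{Galois} covering $\pi:\cH\to\cX$ of prime degree. The Galois case has since been developed much further. Equations are given in \cite{gk} and \cite{dg} for groups of order $p^2$ and $dp$, and Ma and Wang \cite{mw1}, \cite{mw2} construct a plane model for every Galois quotient.

Less is known if $\pi$ is not assumed to be Galois. The best result that we know of is due to Ma and Wang \cite[Thm.~B and Cor.~7.8]{mw3}: for $q>2$, a separable covering of degree $d$ is Galois as soon as $3(d-1)\le q$. For arbitrary degrees this has the right order of magnitude. Indeed, for $q=3^{2r+1}\ge27$ there is a covering of degree $4q$ onto a curve that is not a Galois quotient of $\cH$ at all; see \cite{mw1}, \cite{bbtz} and \cite[\S1.2]{mw3}.

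Here we show that prime degrees behave differently. Theorem \ref{main} removes the Galois hypothesis from the classification for all prime degrees up to $cq^{5/4}$, in every characteristic.

The starting point is that $\cH\times_\cX\cH$ has very many rational points, since $\cH$ has far more of them than $\cX$. After some preparation in Section \ref{s3}, we show in Section \ref{s4} that these points force deck transformations, unless the fibres of $\pi$ lie on a pencil of plane curves of low degree. Such pencils are treated in Section \ref{s5}, the only place where the primality of $d$ is used in an essential way.

Several ingredients come from earlier work. Tangent lines at corresponding points are also compared in \cite{mw3}. Lemma \ref{hilbert} is a bound of Castelnuovo type; sharper bounds for semistable bundles on plane curves are in \cite{fl}. Lemma \ref{aux} follows the method of St\"ohr and Voloch \cite{sv}, and Lemma \ref{weil} that of Ihara \cite{ih} and Serre \cite{se}. The use of the Hodge index theorem in Lemma \ref{count} is in the spirit of Mumford \cite{mu}. The comparison of Galois closures in Lemma \ref{reducible} goes back to Fried \cite{fr}.

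Throughout, $q$ is a power of the prime $p$, $n=q+1$, and $\K$ is the algebraic closure of $\fqs$. The curve $\cX$ is projective, non-singular, geometrically irreducible and defined over $\fqs$, and $\Fr$ is the Frobenius morphism over $\fqs$. We use the following standard facts \cite{hkt}.
\begin{itemize}
\item $\cH$ has genus $q(q-1)/2$ and $q^3+1$ rational points.
\item All automorphisms of $\cH$ are defined over $\fqs$, for $q>2$.
\item The tangent line $T_P$ has coordinate vector $P^q$ and cuts out $qP+\Fr(P)$.
\item The projection of $\cH$ from any point of $\P^2(\fqs)$ is Galois.
\end{itemize}

\section{Classification of curves covered with prime degree}\label{s2}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\cX$ have genus $g\ge1$, and let $\pi:\cH\to\cX$ be a separable $\fqs$-covering of prime degree
$$
d\le c\,q^{5/4}.
$$
Then $\pi$ is Galois. Hence $\cX$ is the quotient of $\cH$ by an automorphism of order $d$, and one of the following holds:
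\begin{enumerate}
\item[(I)] $d=2\ne p$ and $g=(q-1)^2/4$;
\item[(II)] $d=p$, and either $g=\frac q2(\frac qp-1)$, or $p\ge3$ and $g=\frac{q(q-1)}{2p}$;
\item[(III)] $d\ge3$ divides $q-1$ and $g=\frac{q(q-1)}{2d}$;
\item[(IV)] $d\ge3$ divides $q+1$, and $g=\frac{q-1}2(\frac{q+1}d-1)$ or $g=\frac{(q+1)(q-2)}{2d}+1$;
\item[(V)] $d\ge3$ divides $q^2-q+1$ and $g=\frac12(\frac{q^2-q+1}d-1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
An inseparable covering of prime degree is a Frobenius map, and then $\cX\cong\cH$. The examples of degree $4q$ show that primality cannot be dropped. As for the genus, the function $xy$ on the model $y^q+y=x^{q+1}$ has degree $2q+1$. If this number is a prime larger than $7$, it does not divide the order of $PGU(3,q)$, so $xy$ is a non-Galois covering of $\P^1$ of prime degree.
\end{remark}

We put
$$
j:=1+d/q .
$$
Constants implied by $O(\cdot)$ are absolute. In each of the next two propositions $2\le d\le cq^{\theta}$, with $\theta=4/3$ or $5/4$, and $c$ is sufficiently small. We write $o(1)$ for a quantity that tends to $0$ with $c$, uniformly in all other data. Thus $1/q=o(1)$. Moreover $j^3/q=o(1)$ if $\theta=4/3$, and $j^4/q=o(1)$ if $\theta=5/4$.

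\begin{proposition}\label{propA}
Let $\pi:\cH\to\cX$ be a separable $\fqs$-covering of any degree $d$ with $2\le d\le cq^{4/3}$. Then at least one of the following holds:
\begin{enumerate}
\item $\pi$ has at least $d/(2j)$ deck transformations;
\item some non-constant function in $\K(\cX)$ is the restriction to $\cH$ of a quotient of two forms of degree $O(dj/q)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propB}
Under the hypotheses of Theorem \ref{main}, if $d$ is odd and alternative {\rm(2)} holds, then $\pi$ is Galois.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $d\ge3$, and then $d/(2j)>1$. A covering of prime degree with a non-trivial deck transformation is Galois, so the two propositions show that $\pi$ is Galois. The values of $d$ and $g$ for Galois coverings of prime degree are those of \cite[Thm.~2.1]{ckt}.
\end{proof}

\section{Linear series of low degree}\label{s3}

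Let $S_r$ be the space of ternary forms of degree $r$ over $\K$, and let $s_r=\binom{r+2}2$ be its dimension. A non-zero form of degree less than $n$ does not vanish on $\cH$.

The \emph{height} of a non-zero vector of functions on a curve is the degree of the pull-back of $\cO(1)$ under the map that it defines. The height of a polynomial is that of its coefficient vector. By Gauss's lemma, the height of a product of polynomials is the sum of their heights. In particular, a root has degree at most the height of the polynomial.

\begin{lemma}\label{hilbert}
Let $x:\cY\to\cH$ be a separable covering of degree $a$, and let $h$ be an integer with $1\le h<n/24$. Let $M$ be a line bundle on $\cY$ of degree at most $ahn$, such that $x_*M$ is generically generated by its global sections. Then
$$
h^0\big(M\otimes x^*\cO(8h)\big)<2a\,s_{8h}.
$$
\end{lemma}

\begin{proof}
The bundle $V=x_*M$ has rank $a$, and $\deg V\le ahn$ by the Riemann--Roch and Hurwitz formulas. Take a general line $\ell$ with an affine coordinate $\tau$. Let $V_s$ be the image of $H^0(V(s))$ in $V|_{\ell\cap\cH}\cong\K^{an}$. Its dimension is $v_s=h^0(V(s))-h^0(V(s-1))$, and $V_s+\tau V_s\subset V_{s+1}$.

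For $0\le s<n$ put
$$
V_{s,i}=V_s+\tau V_s+\dots+\tau^iV_s\subset V_{s+i},\qquad V_{s,-1}=0.
$$
Multiplication by $\tau$ maps $V_{s,i}/V_{s,i-1}$ onto $V_{s,i+1}/V_{s,i}$, so $\dim V_{s,i}$ is concave in $i$. By Lagrange interpolation $V_{0,n-1}=\K^{an}$, and hence $V_{s,n-1-s}=\K^{an}$.

Put $e_i=v_i-a(i+1)$. Concavity for $s=0$ gives $e_i\ge0$ for $0\le i<n$. For $s<n-1$ it gives $e_{s+i}\ge e_s\big(1-\frac i{n-1-s}\big)$. For large $r$ we have $h^0(V(r))=\deg V+a\sum_{i=0}^r\min(i+1,n)$. Therefore
$$
e_s\,\frac{n-s}2\le\sum_{i=0}^{n-1}e_i\le\deg V\le ahn ,
$$
so that $e_s\le3ah$ for $0\le s\le8h$. For $s<0$ we have $v_s\le v_0\le a(3h+1)$, and $v_s=0$ for $s<-h$. Summing over $s\le 8h$ gives
$$
h^0(V(8h))\le a\,s_{8h}+a(9h+1)(3h+1)<2a\,s_{8h}.\qedhere
$$
\end{proof}

\begin{corollary}\label{extend}
If $1\le h<n/24$ is an integer, a map $\cH\to\P^r$ of height at most $hn$ is given by forms of degree at most $8h$.
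\end{corollary}

\begin{proof}
Normalise one coordinate to be $1$, and let $W$ be the span of the coordinates. For $w\in W$, Lemma \ref{hilbert} with $a=1$ shows that $S_{8h}\cap wS_{8h}\ne0$ if $w\neq0$. So $w$ extends to a rational function of degree at most $8h$ on $\P^2$. As $24h<n$, this extension is unique and linear in $w$. The denominator of a general element of $W$ is then a common denominator for all of $W$.
\end{proof}

\section{Rational points on the fibre product}\label{s4}

In this section $\pi$ is as in Proposition \ref{propA}, and $R\le q^2$ is the degree of its different. By a \emph{component} we mean the non-singular model $\cY$ of an irreducible component of $\cH\times_\cX\cH$ over $\K$. Its two projections $x,y:\cY\to\cH$ are separable and have the same degree $a$. These degrees add up to $d$, and the components with $a=1$ are the graphs of the deck transformations.

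Write the degree of the different of $x$ as $\rho\,aq^2$. This different is at most the pull-back by $y$ of the different of $\pi$. Hence
\begin{equation}\label{genus}
\rho\le R/q^2\le1,\qquad 2g(\cY)\le(1+\rho)aq^2 .
\end{equation}

Call a point $(P,Q)$ of $\cH\times_\cX\cH$ \emph{good} if $P$ and $Q$ are rational and $\pi$ is unramified at both. Good points are non-singular. Let $N(\cY)$ be the number of them on $\cY$. If $N(\cY)>0$, then $\cY$ is defined over $\fqs$ and $\#\cY(\fqs)\ge N(\cY)$.

The Hasse--Weil bound and the Hurwitz formula give $\#\cX(\fqs)\le(q+1)^2+q^3/d$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{many}
\sum_\cY N(\cY)\ge\frac{(q^3+1)^2}{\#\cX(\fqs)}-2dR\ge(1-o(1))\frac{dq^3}j .
\end{equation}

We use affine coordinates $x=(x_1,x_2)$ and $y=(y_1,y_2)$, and put $t=x_1$, $v=y_1$. The slopes of the tangent lines are
$$
\xi=-(x_1/x_2)^q,\qquad \zeta=-(y_1/y_2)^q .
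$$
They are functions of degree $qan$ on $\cY$. For a function $f$ on $\cY$, let $f(t+T)$ denote its Taylor series, formed with the Hasse derivatives with respect to $t$. Then
\begin{equation}\label{flat}
\begin{aligned}
x(t+T)&\equiv x+T\,(1,\xi),\\
y(t+T)&\equiv y+\big(v(t+T)-v\big)(1,\zeta)\pmod{T^q}.
\end{aligned}
\end{equation}
For $3\le M\le q$, we say that $\cY$ is \emph{projective to order $M$} if, for some function $\beta$,
$$
v(t+T)-v\equiv\frac{v'T}{1-\beta T}\pmod{T^M}.
$$

\begin{lemma}\label{aux}
If $\cY$ is projective to order $M$, then either $N(\cY)=O(aq^3/M)$, or
\begin{equation}\label{split}
N(\cY)\ge aq^3-O(aq^2).
\end{equation}
\end{lemma}

\begin{proof}
Discard the poles of $t$ and $v$, the zeros of $dt$ and $dv$, and the points at which $x$ or $y$ is a ramification point of $\pi$. By \eqref{genus} these are $O(aq^2)$ points. Since $v'\beta$ is the second Hasse derivative of $v$, the functions $v'$ and $\beta$ have degree $O(aq^2)$ and are regular at the remaining points. Put $T_0=t^{q^2}-t$ and
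$$
\Lambda=(v^{q^2}-v)(1-\beta T_0)-v'T_0 .
$$
This function has degree $O(aq^3)$.

At a remaining good point, $T_0$ is a local parameter and $v(t+T_0)\equiv v^{q^2}$ modulo $T_0^{q^2}$. So $\Lambda$ vanishes there to order at least $M$. If $\Lambda\ne0$, the first alternative follows.

Suppose that $\Lambda=0$, and let $(P,Q)$ be a remaining point with $P$ rational. Then $v^{q^2}=v$ at this point. So $Q$ and $\Fr(Q)$ have the same first coordinate and lie on the non-vertical line $T_Q$. Thus $Q$ is rational, and \eqref{split} follows.
\end{proof}

\begin{lemma}\label{weil}
If \eqref{split} holds, then
\begin{align}
24a&\le17(1+\rho)a+8+O(a/q),\label{w2}\\
21a&\le13(1+\rho)a+4q+O(1+a/q).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Write the $2g(\cY)$ Frobenius eigenvalues of $\cY$ as $qz$, with $z=e^{i\theta}$. Counting points over $\F_{q^{2r}}$ gives
$$
\sum\cos\theta\le\frac{q^2+1-N(\cY)}q,\qquad \sum\cos r\theta\le q^r+q^{-r}.
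$$
Now sum the non-negative quantities
\begin{align*}
|2+3z+2z^2|^2&=17+24\cos\theta+8\cos2\theta,\\
|2+3z+3z^2+2z^3|^2&=26+42\cos\theta+24\cos2\theta+8\cos3\theta
\end{align*}
over the eigenvalues, and use \eqref{genus}.
\end{proof}

\begin{proposition}\label{thick}
There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that the geometric generic fibre of $\pi$ imposes independent conditions on the forms of degree $l$, where $1\le l\le\varepsilon_0q$. Then every component with $a>1$ satisfies $N(\cY)=O(aq^2l)$.
\end{proposition}

\begin{proof}
Put $K=\K(x)$ and $L=\K(\cY)=K(y)$. The $a$ conjugates of $y$ over $K$ impose independent conditions in degree $l$.

\emph{Step 1: two transversal equations.} Let $h=2l+1$, and let $W\subset S_{8h}\otimes S_h$ be the space of forms in $(x,y)$ that vanish on $\cY$. By Lemma \ref{hilbert}, applied to $y^*\cO(h)$, its codimension is less than $2as_{8h}$. If the $K$-span of $W$ in $K\otimes S_h$ has dimension $r$, then $W$ embeds in $S_{8h}^{\,r}$ by a coordinate projection. So this span has codimension less than $2a$.

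Vanishing at $y$ and along a given tangent vector at $y$ defined over $L$, together with the conjugate conditions, amounts to $2a$ conditions in degree $h$. These conditions are independent. To see this, multiply linear forms by the square of a form of degree $l$ that vanishes at all conjugates but one.

Hence no tangent vector at $y$ is annihilated by all of $W$. So there is a pair $\Psi=(\Psi_1,\Psi_2)$ in $W$ whose Jacobian $\delta$ with respect to $y$ is non-zero on $\cY$.

This Jacobian is a section of a line bundle of degree $O(aln)$. At every place it lies in the different of $x$, because a Jacobian of relations among generators lies in the Noether different, and hence in the Dedekind different. Therefore
\begin{equation}\label{etale}
\rho=O(l/q).
\end{equation}

\emph{Step 2: lines through $x$ go to lines.} Let $\Theta=\Theta_1+\Theta_2+\cdots$, in $L[[X_1,X_2]]^2$, be the solution of
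$$
\Psi(x+X,\ y+\Theta(X))=0,
$$
with $\Theta_i$ homogeneous of degree $i$. By induction on $i$, the coefficients of $\delta^{2i-1}\Theta_i$ are polynomials of degree $O(il)$ in $x$ and $y$.

Put $e=(1,\xi)$. By \eqref{flat}, $\Theta_i(e)$ is proportional to $(1,\zeta)$ for $i<q$, and $\Theta_1(e)\ne0$. The linear map $\Theta_1$ is invertible, since otherwise $\zeta$ would have degree $O(aln)$.

The binary form $\Theta_i\wedge\Theta_1$ has height $O(ialn)$, and it has the root $\xi$, of degree $qan$. It therefore vanishes identically for $i\le M$, where $M=\lfloor q/(Cl)\rfloor$ and $C\ge2$ is an absolute constant. We choose $\varepsilon_0$ so that $M\ge3$.

\emph{Step 3: $\Theta$ is projective to high order.} Replace each coefficient of $\Theta$ by its Taylor series in a new variable $\tau$. By the uniqueness of the solution, this turns $\Theta(X)$ into $\Theta(X+\tau e)-\Theta(\tau e)$, modulo $\tau^q$. Step 2 thus gives
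\begin{equation}\label{coll}
\big(\Theta(X+\tau e)-\Theta(\tau e)\big)\wedge d\Theta_{\tau e}(X)\equiv0\pmod{(X,\tau)^{M+2}}.
\end{equation}
This condition is preserved if $\Theta$ is followed by a projectivity that fixes the origin. Its case $\tau=0$ shows that, when $\Theta_1(X)=X$, each $\Theta_i$ with $i\le M$ is a scalar form times $X$. We may therefore normalise so that $\Theta_1(X)=X$ and $\Theta_2=0$.

Suppose that the next non-zero term is $\Theta_i=\varphi(X)X$, with $3\le i\le M$. The terms of degree $i+1$ in \eqref{coll} give
$$
(\tau e\wedge X)\big(\varphi(X+\tau e)-\varphi(\tau e)-d\varphi_{\tau e}(X)\big)=0 .
$$
Cancel the first factor and put $\tau=0$. As $\deg\varphi\ge2$, this gives $\varphi=0$, a contradiction.

So the original $\Theta$ agrees with a projectivity up to degree $M$. Restricting to $X=Te$, we see that $\cY$ is projective to order $M$.

By Lemma \ref{aux}, either $N(\cY)=O(aq^2l)$ or \eqref{split} holds. In the latter case \eqref{w2} and \eqref{etale} give $7a\le8+O(al/q)$. This forces $a=1$ if $\varepsilon_0$ is small.
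\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $l=\lfloor\varepsilon q/j\rfloor$, where $\varepsilon\le\varepsilon_0$ is a small absolute constant. Then $d=o(l^2)$.

Regard the generic point $x$ of $\cH$ as a closed point of degree $d$ of the plane over $\K(\cX)$. Let $\Psi$ be a form over $\K(\cX)$ of least degree $\kappa$ that vanishes at $x$. It is irreducible over $\K(\cX)$, and $\kappa\le\sqrt{2d}=o(l)$. Put $l_1=\lfloor l/2\rfloor$.

Suppose first that some form of degree $l_1$ over $\K(\cX)$ vanishes at $x$ and is not a multiple of $\Psi$. Then the generic fibre lies in a complete intersection of type $(\kappa,l_1)$, so it imposes independent conditions in degree $l\ge\kappa+l_1$. By Proposition \ref{thick}, for small $\varepsilon$ the components with $a>1$ contribute at most $dq^3/(4j)$ to \eqref{many}. Each other component contributes at most $q^3+1$. This gives (1).

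Otherwise all forms of degree at most $l_1$ that vanish at $x$ are multiples of $\Psi$. Then $d\ge s_{l_1}-s_{l_1-\kappa}\ge\kappa l_1/2$, so $\kappa=O(dj/q)=o(q)$. Let $\mu$ be the height of $\Psi$ on $\cX$. It is positive, because $\kappa<n$.

The kernel of $S_{2\kappa}\otimes\cO_\cX\to\pi_*\cO(2\kappa)$ is the subbundle of multiples of $\Psi$. So the image has degree $s_\kappa\mu$ and rank $s_{2\kappa}-s_\kappa\le3s_\kappa$. Every subsheaf of $\pi_*\cO(2\kappa)$ has slope at most $2\kappa n/d$, because on the Galois closure it embeds in the sum of the $d$ conjugates of $\cO(2\kappa)$. Hence $d\mu\le6\kappa n$. Corollary \ref{extend}, applied to a non-constant ratio of two coefficients of $\Psi$, gives (2).
\end{proof}

\section{Coverings whose fibres lie on a pencil of low degree}\label{s5}

We now prove Proposition \ref{propB}. Extend the function in (2) to $\P^2$. By L\"uroth's theorem, the algebraic closure in $\K(\P^2)$ of the field that it generates is of the form $\K(u)$. Write $u=A/B$, with coprime forms of degree $k$. The generic member of the pencil $\langle A,B\rangle$ is geometrically integral. From $1\le k=O(dj/q)$ we get
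\begin{equation}\label{sizes}
k=O(j^2)=o(\sqrt q),\qquad k^2=o(d),\qquad j=o(d).
\end{equation}
On $\cH$, the function $u$ has degree $O(dj/q)<d$ over $\K(\cX)$. As $d$ is prime, $u\in\K(\cX)$. Let $m$ be its degree on $\cX$. Since $g\ge1$ and the base scheme of the pencil has length $k^2$,
\begin{equation}\label{degs}
m\ge2,\qquad kn-k^2\le md\le kn .
\end{equation}

Let $x$ be the generic point of $\cH$ and $K=\K(x)$. Let
$$
u_x(T)=u\big(x+T(1,\xi)\big)\in K(T)
$$
be the restriction of $u$ to the tangent line $T_x$. It has degree $k$, because $T_x$ contains no base point. We also put $\gamma=B\nabla A-A\nabla B$. This is a non-zero vector of forms of degree $2k-1$.

\begin{lemma}\label{twotrans}
The map $u_x$ is unramified at $x$ and at $\Fr(x)$; in particular, $u$ is separable on $\cH$. If $k\ge2$, the Galois group of $u_x(T)=w$ over $K(w)$ is $2$-transitive.
\end{lemma}

\begin{proof}
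Ramification at $z\in T_x$ means that $\gamma(z)$ is proportional to $x^q$. For $z=x$ this is excluded by heights. For $z=\Fr(x)$ it is excluded because $x_1^q$ is not a $q^2$-th power in $K$.

The polynomial $A(z)B(z')-A(z')B(z)$ is irreducible, since the generic member of the pencil is geometrically integral. Substitute $z=(T,p_0+p_1T)$ and $z'=(T',p_0+p_1T')$, and divide by $T-T'$. The result $G(p_0,p_1;T,T')$ is irreducible, because the substitution is invertible for $T\ne T'$ and $u$ is separable on a general line.

We must show that $G$ remains irreducible over $K$ when $(p_0,p_1)$ is specialised to $T_x$. This line is given by $(\varpi_0^q,\varpi_1^q)$, where $\varpi=-(1,x_1)/x_2$ is a pair of affine coordinates of $x$. The specialised polynomial is geometrically reduced, so a factorisation over $K$ can be taken over $K^q$. Extracting $q$-th roots of all coefficients, we would get a factorisation
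$$
G^{(1/q)}(\varpi;T,T')=G_1G_2
$$
over $K$, with factors of height at most $2kn$.

By Corollary \ref{extend}, the coefficient vectors of $G_1$ and $G_2$ are given by forms of degree $O(k)$. The proportionality of the two sides is then expressed by equations of degree $O(k)<n$, so it holds on all of $\P^2$. This contradicts the irreducibility of $G$.
\end{proof}

The next two proofs use the following standard facts. Let $V$ be an integral surface in a non-singular projective threefold, and let $\tilde V$ be the minimal resolution of its normalisation. If a curve $C\subset V$ is not contained in the singular locus, its strict transform satisfies $K_{\tilde V}\cdot\tilde C\le\omega_V\cdot C$. If $\tilde V$ is fibred over a curve with fibre $f$, the intersection form is negative semidefinite on $f^\perp$, by the Hodge index theorem.

\begin{lemma}\label{ram}
We have $R\le n^2/m+2kn$.
\end{lemma}

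\begin{proof}
Let $V\subset\P^2\times\cX$ be the surface $A(z)=u(s)B(z)$, and let $\lambda$ be the class of a line. Then
$$
\omega_V\equiv(k-3)\lambda+(2g-2+m)f,\qquad\lambda^2=m,\qquad\lambda f=k .
$$
The graph $C$ of $\pi$ lies on $V$, and by Lemma \ref{twotrans} it is not contained in the singular locus. It satisfies $C\lambda=n$ and $Cf=d$. On $\tilde V$, adjunction gives
$$
C^2\ge R-(k-3)n-md\ge R-2kn .
$$
On the other hand $(kC-d\lambda)^2\le0$, so $C^2\le2nd/k-md^2/k^2\le n^2/m$.
\end{proof}

\begin{lemma}\label{count}
Let $\cY$ be a component for which the curve $u_x(T)=u_y(T')$ over $\K(\cY)$ is geometrically irreducible. Then
$$
N(\cY)\le aq^3\Big(\frac1k+O\big(\sqrt{k/q}\big)\Big).
$$
\end{lemma}

\begin{proof}
The ruled surface $\mathcal T=\{(P,z):z\in T_P\}$ over $\cH$ has relative canonical class $-2\lambda+qnf$, and $\lambda^2=qn$. Its sections $\sigma:z=P$ and $\sigma':z=\Fr(P)$ satisfy
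$$
\sigma^2=-(q-2)n,\qquad\sigma\sigma'=q^3+1 .
$$

In $x^*\mathcal T\times_\cY y^*\mathcal T$, take the divisor $A(z)B(z')=A(z')B(z)$ and remove the fibres that it contains. This leaves an integral surface $V$, with
$$
\omega_{V/\cY}\equiv(k-2)(\lambda_1+\lambda_2)+hf,\qquad h\le2qan .
$$
It has the sections $b=(x,y)$ and $b'=(\Fr(x),\Fr(y))$. The second one lies on $V$ because $\pi$ commutes with $\Fr$. By Lemma \ref{twotrans}, neither section is contained in the singular locus. As $b\lambda_i=an$ and $b'\lambda_i=q^2an$, adjunction on $\tilde V$ gives
$$
b^2\ge-O(aq^2),\qquad b'^2\ge-O(kaq^3).
$$

Let $\Sigma$ be $1/k$ times the pull-back of $\sigma$ under the first projection $\tilde V\to\mathcal T$, which has degree $ak$. Then
$$
\Sigma f=1,\qquad\Sigma^2=\Sigma b=a\sigma^2/k,\qquad\Sigma b'=a(q^3+1)/k .
$$
So $b-\Sigma$ and $b'-\Sigma$ lie in $f^\perp$, and their squares are at least $-O(aq^2)$ and $-O(kaq^3)$. By the Cauchy--Schwarz inequality,
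$$
bb'-\frac{a(q^3+1)}k=(b-\Sigma)(b'-\Sigma)=O\big(aq^3\sqrt{k/q}\big).
$$

Finally, $b$ and $b'$ meet on $V$ above every good point $(P,Q)$. The surface is non-singular at the meeting point unless $P$ or $Q$ is a base point or $u|_\cH$ is ramified at $P$. Hence $N(\cY)\le bb'+O(aq^2)$.
\end{proof}

We need three facts on permutation groups. The first two are theorems of Burnside \cite[Thms.~3.5B and 4.1B]{dm}. The third rests on the classification of finite simple groups \cite{ag}.
\begin{enumerate}
\item[(G1)] A transitive group of prime degree $d$ is $2$-transitive or is contained in $AGL(1,d)$.
\item[(G2)] A finite $2$-transitive group has a unique minimal normal subgroup. It is elementary abelian and regular, or non-abelian simple, and it contains its centraliser.
\item[(G3)] A non-abelian simple permutation group $J$ of degree $k$ satisfies $|{\rm Out}(J)|\le k$.
\end{enumerate}

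\begin{lemma}\label{reducible}
Suppose that $k=1$, or that no component other than the diagonal satisfies the hypothesis of Lemma \ref{count}. Then every component is projective to order $q$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a separable closure of $\K(\cX)$ containing $K$, and let $u_0=u_x,\dots,u_{d-1}\in\Omega(T)$ be the functions attached to the $d$ conjugates of $x$. All of them take the value $u$ at $T=0$. Let $t_i\in\Omega[[w-u]]$ be the solution of $u_i(t_i)=w$ with no constant term, and put $E_i=\Omega(t_i)$.

It suffices to show that the fields $E_i$ coincide. For then $t_i$ is a fractional linear function of $t_0$. By \eqref{flat} we have $u_y(v(t+T)-v)\equiv u_x(T)$ modulo $T^q$, and the assertion follows. The fields clearly coincide if $k=1$, so let $k\ge2$.

Let $N_i$ be the Galois closure of $E_i/\Omega(w)$, and let $\Gamma$ be the Galois group of the compositum of the $N_i$. Let $\chi_i$ be the permutation character of $\Gamma$ attached to $E_i$.

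Each element of ${\rm Gal}(\Omega/\K(\cX))$ acts on coefficients, permutes the $t_i$, and extends to the compositum. Take one that induces a $d$-cycle on the $t_i$. After raising it to a power prime to $d$, we may assume that it induces an automorphism $\sigma$ of $\Gamma$ of $d$-power order. We number the conjugates so that $\chi_i=\sigma^i\chi_0$.

By hypothesis, $\chi_0$ and $\chi_i$ have a non-trivial irreducible constituent in common for every $i\ne0$. So $\psi=\sigma^i\psi'$ for some non-trivial constituents $\psi,\psi'$ of $\chi_0$. Since $d-1>k^2$, the same pair $(\psi,\psi')$ occurs for two values of $i$. Thus $\psi$ is fixed by $\sigma$ and occurs in every $\chi_i$.

Consequently $\psi$ factors through the Galois group of $N=\bigcap N_i$. So $N$ is not linearly disjoint from $E_0$, that is, $E_0\cap N\ne\Omega(w)$. The field $E_0\cap N$ is stable under ${\rm Gal}(\Omega/K)$, so it descends to a field between $K(w)$ and $K(t_0)$. By Lemma \ref{twotrans} it equals $E_0$. Hence all the $N_i$ are equal to $N_0$.

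Now $\Gamma$ is a non-trivial normal subgroup of the $2$-transitive group of Lemma \ref{twotrans}. So it contains the subgroup $J$ of (G2). This subgroup is characteristic in $\Gamma$: it is the socle of $\Gamma$ in the simple case, and the Fitting subgroup in the abelian case.

All prime divisors of $|{\rm Aut}(J)|$ are at most $k<d$. This follows from (G3) in the simple case, and from $|J|=k$ in the abelian case. So $\sigma$ is trivial on $J$, and then also on $\Gamma/J$, as $J$ contains its centraliser. Since $d\nmid|\Gamma|$, we get $\sigma=1$. Therefore all the $E_i$ correspond to the same subgroup of $\Gamma$.
\end{proof}

\begin{proposition}\label{reduce}
If $\pi$ is not Galois, then $m=2$ and $k\le2$.
\end{proposition}

\begin{proof}
Every component $\cY$ other than the diagonal has $a>1$. We claim that it satisfies
\begin{equation}\label{dense}
N(\cY)\ge(1-o(1))\,aq^3/j .
\end{equation}
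Apply (G1) to the geometric monodromy group of $\pi$. In the $2$-transitive case there is only one such component, it has $a=d-1$, and the claim follows from \eqref{many} and \eqref{sizes}.

In the affine case the arithmetic monodromy group also lies in $AGL(1,d)$, where only the identity fixes two points. So a fibre that contains two unramified rational points consists of $d$ rational points. It contributes $ad$ good points to $\cY$, and the claim follows again.

In the affine case we also have $\rho=o(1)$. Indeed, $\cY$ is then the Galois closure of $\pi$, and the $d$ point stabilisers meet pairwise trivially. So Hilbert's different formula gives $d\rho aq^2\le\rho aq^2+aR$.

Suppose that $k\ge2$ and that Lemma \ref{count} applies to some such $\cY$. By \eqref{sizes},
$$
\sqrt{k/q}=O(j/\sqrt q)=o(1/j).
$$
Comparing with \eqref{dense} and using \eqref{degs}, we get
$$
k\le(1+o(1))j\le(1+o(1))(1+k/m).
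$$
This forces $k=m=2$.

In the remaining case Lemma \ref{reducible} applies. Lemma \ref{aux} and \eqref{dense} then give \eqref{split}. By \eqref{w2}, the affine case is impossible, so $a=d-1$. Lemma \ref{ram} gives $\rho\le1/m+o(1)$. As $17\cdot\frac43<24$, inequality \eqref{w2} forces $m=2$. Then \eqref{w3} gives $d\le3q$, and so $k\le6$ by \eqref{degs}.

To improve this bound, consider the flag variety $I=\{(z,\ell):z\cdot\ell=0\}$. The map $(z,\ell)\mapsto(\ell^q,z^q)$ is the Frobenius morphism of an $\F_q$-structure on $I$. The embedding $P\mapsto(P,P^q)$ of $\cH$ sends $\cH(\fqs)$ into $I(\F_q)$.

Let $u^{(q)}$ be obtained from $u$ by raising its coefficients to the $q$-th power. Take the Stein factorisation
$$
I\dashrightarrow S\longrightarrow\P^1\times\P^1
$$
of the map $(u(z),u^{(q)}(\ell))$. Pairs of pencils of degree at most $6$ form a family of finite type over $\mathbb Z$. So the second map has degree $O(1)$. For the same reason, above the complement of a curve of degree $O(1)$ in $\P^1\times\P^1$, the fibres of the first map are irreducible curves of degree $O(1)$. Each of these fibres contains at most $q+O(\sqrt q)$ points of $I(\F_q)$, by the Weil bound.

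On $\cH$ the composite map is $(u,u^q)$. Thus the image of $\cH$ in $S$ has a function field of degree $O(1)$ over $\K(u)$. As $d$ is a large prime, $\cH\dashrightarrow S$ factors through $\pi$. Moreover, only $O(q)$ values of $u$ give a point $(u,u^q)$ of the exceptional curve.

So all but $O(q)$ fibres of $\pi$ contain at most $q+O(\sqrt q)$ rational points. Therefore $N(\cY)\le q^4+O(q^{7/2})$. With \eqref{split} this gives $d\le q+O(\sqrt q)$, and hence $k\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
By Proposition \ref{reduce} we may assume that $m=2$ and $k\le2$. Lemma \ref{ram} and the Hurwitz formula give
\begin{equation}\label{large}
2g+2\ge q/2-O(1).
\end{equation}
So $\cX$ is hyperelliptic, and its subfield $\K(u)$ is defined over $\fqs$. Hence so is the pencil. If $k=1$, then $u$ is the projection from a rational point, which is Galois, and so is $\pi$.

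Let $k=2$. Then $q-1\le d\le q+1$. As $d$ is odd, $\K(\cX)$ is the only quadratic extension of $\K(u)$ inside $\K(\cH)$.

Call a member of the pencil a \emph{branch member} if it corresponds to a branch point of $u:\cX\to\P^1$. Above such a point, all ramification indices of $u|_\cH$ are even. A non-singular conic meets $\cH$ with multiplicities at most $2$. So a non-singular branch member is tangent to $\cH$ at $d$ or more points. At most three members are singular.

\emph{Case $p\ne2$.} Let a non-singular branch member have symmetric matrix $Q$. For each point of tangency $P$, the vector $P^q$ lies on the conics with matrices $Q^{-1}$ and $Q^{(q)}$. These conics therefore coincide, that is, $QQ^{(q)}$ is scalar. By \eqref{large} there are three such members, which we write as $Q_0$, $Q_1$ and $Q_0+Q_1$.

The map $\phi(z)=Q_0^{-1}z^q$ defines an $\F_q$-structure on $\P^2$. For this structure the conic $Q_0$ is rational, and $\cH$ has equation $z^TQ_0\phi(z)=0$. So we can choose coordinates in which $Q_0=1$ and the equation of $\cH$ is unchanged.

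Then $Q_1^{(q)}=\alpha Q_1^{-1}$ for a scalar $\alpha$, and $(1+Q_1)(1+\alpha Q_1^{-1})$ is scalar. Hence $Q_1$ has a quadratic minimal polynomial, and so $Q_1=\mu+ww^T$ for a scalar $\mu$ and a vector $w\ne0$. As $Q_1^{(q)}$ lies in the span of $1$ and $ww^T$, the vector $w^q$ is proportional to $w$.

The pencil is therefore spanned by $z\cdot z$ and $(w\cdot z)^2$, where we can take $w\in\F_q^3$. The stabiliser of $w$ in $O(3,q)$ acts faithfully on $\cH$, fixes $u$, and has more than two elements. It preserves $\K(\cX)$, so some non-trivial element of it fixes $\K(\cX)$ pointwise. Thus $\pi$ is Galois.

\emph{Case $p=2$.} Here $d=q\pm1$. All tangents of a non-singular conic pass through its nucleus, and the points of $\cH$ whose tangents pass through a given point are collinear. So every branch member is singular. By \eqref{large}, one of them, say $A=0$, corresponds to a point $s\in\cX$ with different exponent at least $q/7$.

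The vector $\gamma(x)$ is proportional to $x^q$ modulo the different of $u|_\cH$, and $A^{(q)}(x^q)=A(x)^q$. So the sextic $A^{(q)}(\gamma)$ vanishes on the divisor $\lfloor q/7\rfloor\pi^*(s)$. This divisor has degree larger than $6n$, so the sextic is zero.

Thus a linear factor $\ell\mapsto e\cdot\ell$ of $A^{(q)}$ annihilates $\gamma$. This means that $B\,\partial_eA=A\,\partial_eB$, whence $\partial_eA=\partial_eB=0$. So $e$ is the common nucleus of the non-singular members. It is rational, and its polar line $\ell_0=e^q\cdot z$ with respect to $\cH$ divides $A$.

If $A$ had a second component, it would meet $\ell_0$ at $e$. Then $e\in\cH$, and that component would be transversal to $\cH$, which is impossible for a branch member. So we may take $A=\ell_0^2$.

Suppose that $e\in\cH$. Then $B=\ell_0\ell_1+\ell_2^2$, where $\ell_1$ is another line through $e$. So $1/u$ has its only pole at $e$, and it has the same differential as the projection $\ell_1/\ell_0$ from $e$. Hence $\pi$ is totally and tamely ramified at $e$ and is unramified elsewhere. The Hurwitz formula gives $d\mid q^2-q-1$, which is false for $d=q\pm1$.

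So $e\notin\cH$. We may take $B=\ell_1\ell_2$, the member through $e$. Put $t=\ell_1/\ell_2$. The group of homologies of $\cH$ with centre $e$ has order $n$ and fixed field $\K(t)$. It acts faithfully on $\K(u)$ and preserves $\K(\cX)$. Its fixed field $E$ in $\K(\cX)$ thus satisfies
$$
[\K(t):E]=d,\qquad[E:\K(u^n)]=2 .
$$

On $\cH$ we have $\ell_0^n=h(\ell_1,\ell_2)$ for a square-free binary form $h$. So $u^n=h(t,1)^2/t^n$ has exactly two poles, $t=0$ and $t=\infty$, and both have odd order. It follows that the pole of $u^n$ splits in $E$, and that $t=0$ and $t=\infty$ are totally ramified over $E$. Therefore $E=\K(t^d)$, and $\K(\cH)=\K(\cX)(t)$ is a Kummer extension of $\K(\cX)$.
\end{proof}

\begin{remark}
We do not know whether every separable covering of prime degree from $\cH$ onto a curve of genus at least $2$ is Galois. The Hurwitz formula allows degrees up to about $q^2/2$, and we do not claim that the exponent $5/4$ is optimal. It comes from the error term in Lemma \ref{count}. By Proposition \ref{propA}, the conclusion of Theorem \ref{main} extends to $d\le cq^{4/3}$ whenever $\cX$ has gonality at least $C(1+d/q)$, for a suitable absolute constant $C$.
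\end{remark}

\end{document}
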